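\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Short Proofs for the Bose--Nelson Sorting Problem on 11 and 12 Channels, to Within One Comparator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harder showed by a large verified computation that the smallest sorting networks on 11 and 12 channels have $s(11)=35$ and $s(12)=39$ comparators.
We set out to give a simpler proof of this theorem and fall short of it by one comparator in both cases.
We prove by hand that $s(11)\ge s(9)+9$.
With the published value $s(9)=25$ this gives $s(11)\ge 34$ and $s(12)\ge 38$.
Without any computer result we obtain $33$ and $37$.
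We also give a short proof of a stronger form of the Huffman bound, the theorem on partial sorting networks that underlies Harder's computation.
\end{abstract}

\section{Introduction}

A sorting network puts $n$ values in order using a list of comparisons that is chosen before the values are known.
The Bose--Nelson sorting problem asks for the least possible length $s(n)$ of this list.

Floyd and Knuth \cite{FK} determined $s(n)$ for $n\le 8$.
Codish, Cruz-Filipe, Frank and Schneider-Kamp \cite{CCFS} proved $s(9)=25$ by computer.
From Van Voorhis's inequality $s(n)\ge s(n-1)+\lceil\log_2 n\rceil$ \cite{VV1} they deduced $s(10)=29$, $s(11)\ge33$ and $s(12)\ge37$.
Harder \cite{H} then proved $s(11)=35$, and hence $s(12)=39$, matching the networks listed by Knuth \cite{K}.
His proof is a certificate of more than twelve million steps, checked by a formally verified program.
A recent preprint \cite{Sel} cites further lower bounds for 13 to 20 channels.
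We have not seen their proofs and do not use them.

Our aim was to replace Harder's certificate with an argument that can be read.
\emph{We do not achieve this: we do not exclude an 11-channel sorting network of size 34, nor a 12-channel one of size 38.}
The lower bounds that we do prove are as follows.

\begin{center}
\begin{tabular}{lrrrrr}
\toprule
$n$ & 5 & 7 & 9 & 11 & 12\\
\midrule
Lower bound by hand & 9 & 16 & 24 & 33 & 37\\
Lower bound by hand, given $s(9)=25$ & & & & 34 & 38\\
Value of $s(n)$ & 9 & 16 & 25 & 35 & 39\\
\bottomrule
\end{tabular}
\end{center}

In Section~\ref{sec:partial} we recover Harder's Huffman bound at full strength, as a special case of an inequality proved by running a network backwards at random.
This needs neither trees nor Huffman algebras.
The argument is the usual one for Kraft's inequality, applied to the comparators where a $0$ meets a $1$.
Counting those comparators is an established technique, used for example by Kahale et al.\ \cite{KLMPSS}.
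The link between Huffman's rule and sums of powers of two is also known \cite{G}.

In Section~\ref{sec:two} we remove the two largest values from a network together.
The closest earlier work is a second paper of Van Voorhis \cite{VV2}, which we cite from memory and on which no proof below depends.
The idea of summing weights over the paths of the second largest value is his, as are the resulting bounds for $n=5,7,9$.
Our version includes a correction term for paths that return to the tree followed by the maximum.

In Section~\ref{sec:bounds} we evaluate the weights.
For 11 channels this leaves a case of equality, which we exclude by looking at the two smallest values as well.
We make no claim of priority for the inequality $s(11)\ge s(9)+9$ itself.

\section{Preliminaries}

\paragraph{Comparator Networks}
We regard a \emph{comparator network} as an acyclic circuit with $n$ ordered inputs and $n$ ordered outputs, whose wires do not branch.
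A comparator $v$ takes two wires and puts the smaller value on a wire $v^-$ and the larger on a wire $v^+$.
The \emph{size} of the network is its number of comparators.
It is a \emph{sorting network} if its output is non-decreasing for every input.
Allowing arbitrary wiring does not change $s(n)$, and it suffices to consider inputs in $B^n$, where $B=\{0,1\}$ \cite{FK,K}.
We write $|x|$ for the number of ones in $x\in B^n$ and order $B^n$ coordinatewise.
The value on every wire is a monotone function of the input.

\paragraph{Duality}
The \emph{dual} of a network is obtained by interchanging the roles of minimum and maximum in every comparator and reversing the order of the outputs.
The dual of a sorting network is a sorting network with the same wires and comparators.

\paragraph{Paths}
A \emph{path} is a nonempty sequence of wires in which each wire enters the comparator that the next one leaves.
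The path \emph{wins} at such a comparator $v$ if it leaves by $v^+$, and \emph{loses} there if it leaves by $v^-$.

\section{Partial Sorting Networks}\label{sec:partial}

Following \cite{H}, for $X\subseteq B^n$ we let $s(X)$ be the least size of a network that sorts every member of $X$.
A single member of $X$ splits such a network into two smaller ones.

\begin{definition}[Upper and Lower Parts]
Let $x\in X$.
The set $X{\uparrow}x$ consists of the sequences $y\in X$ with $y\ge x$, restricted to the channels where $x$ is $0$.
The set $X{\downarrow}x$ consists of the sequences $y\in X$ with $y\le x$, restricted to the channels where $x$ is $1$.
\end{definition}

\begin{lemma}[Splitting a Network]\label{lem:split}
Let a network sort $X$ and apply it to some $x\in X$.
Then at least $s(X{\uparrow}x)$ comparators receive two zeros and at least $s(X{\downarrow}x)$ receive two ones.
\end{lemma}

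\begin{proof}
Delete the wires that carry $1$ and the comparators that receive two ones.
At each comparator $v$ that receives both values, delete $v$ and join its $0$-input to $v^-$.
What remains is a network made of the comparators that receive two zeros.
For an input $y\ge x$ the deleted wires still carry $1$, so the remaining wires carry the same values as in the original network.
Hence the new network sorts $X{\uparrow}x$.
The second claim follows by interchanging $0$ with $1$ and $v^-$ with $v^+$.
\end{proof}

\begin{theorem}[The Splitting Bound]\label{thm:split}
For all $X\subseteq B^n$ and $0\le k\le n$,
\[
2^{s(X)}\ \ge \sum_{x\in X,\ |x|=k} 2^{\,s(X{\uparrow}x)+s(X{\downarrow}x)} .
\]
\end{theorem}

\begin{proof}
Take a network of size $s(X)$ that sorts $X$, and let $m(x)$ count the comparators that receive unequal values on input $x$.
Put the sorted sequence with $k$ ones on the outputs and pass it backwards through the network.
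At each comparator let a fair coin decide which value goes to which input.

If $x\in X$ and $|x|=k$, this retraces the computation on $x$ with probability $2^{-m(x)}$.
These events are disjoint, so $\sum_x 2^{-m(x)}\le1$.
By Lemma~\ref{lem:split} we have $m(x)\le s(X)-s(X{\uparrow}x)-s(X{\downarrow}x)$, and the claim follows.
\end{proof}

For a nonempty multiset $L$ of integers, let $H(L)$ be the number that remains after repeatedly replacing the two smallest members $a\le b$ by $b+1$.
For $|x|=1$, the sets $X{\uparrow}x$ are the pruned sequence sets of \cite{H}.

\begin{corollary}[The Huffman Bound \cite{H}]
Let $L$ be the multiset of the numbers $s(X{\uparrow}x)$ with $x\in X$ and $|x|=1$.
If $L$ is nonempty, then $s(X)\ge H(L)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:split} gives $\sum_{l\in L}2^l\le 2^{s(X)}$.
If $a\le b$ are the two smallest members, then the right side and all terms other than $2^a$ are multiples of $2^b$.
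Raising $2^a$ to $2^b$ therefore keeps the inequality true.
So every replacement preserves it, and in the end $2^{H(L)}\le2^{s(X)}$.
\end{proof}

Let $t(x)$ be the number of comparators that receive at least one $1$ on input $x$.
Taking $X=B^n$ in Lemma~\ref{lem:split}, and also $k=1$ in Theorem~\ref{thm:split}, gives the two facts needed below.

\begin{corollary}[Pruning and Van Voorhis's Bound \cite{VV1}]\label{cor:prune}
An $n$-channel sorting network has size at least $t(x)+s(n-|x|)$ for every $x\in B^n$.
Moreover $s(n)\ge s(n-1)+\lceil\log_2 n\rceil$.\qed
\end{corollary}

\section{Pruning Two Channels}\label{sec:two}

We now look for an input $x$ with two ones for which $t(x)$ is large.
This time we send only one value backwards through the network.

\begin{lemma}[Kraft's Inequality for Paths]\label{lem:kraft}
Consider a family of paths that end in the same wire, none a final segment of another.
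Suppose that any two paths that lose at the same comparator enter it by the same wire.
If the paths have $\ell_1,\dots,\ell_j$ wins, then $\sum_i 2^{-\ell_i}\le1$.
In case of equality, both inputs of every comparator at which a path wins lie on paths of the family.
\end{lemma}

\begin{proof}
Walk backwards from the common wire.
From a wire $v^+$, move to a random input of $v$.
From a wire $v^-$, move to the input used by the paths that lose at $v$, and stop if there are none.
Also stop at an input of the network.
The walk begins by retracing the $i$-th path with probability $2^{-\ell_i}$, and these events are disjoint.

If a path wins at a comparator with an unused input, then with positive probability the walk follows that path back to the comparator and takes the unused input.
In that case none of the events occurs.
\end{proof}

\subsection{The Maximum Tree}

Fix a sorting network on $n\ge2$ channels.
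A single $1$ wins at every comparator it meets and ends at output $n$.
The $n$ paths obtained in this way form the \emph{maximum tree}, whose leaves are the inputs of the network.
We say \emph{above} for ``on the way to output $n$''.

\begin{definition}[Forks and Relays]
A comparator of the maximum tree is a \emph{fork} if both its input wires belong to the tree.
Otherwise it is a \emph{relay}, and its input outside the tree is its \emph{spare wire}.
A fork that compares two leaves is a \emph{cherry}.

The \emph{depth} $d(v)$ of a comparator or leaf is the number of comparators on its path to output $n$, counting $v$ if it is a comparator.
Every wire of the tree is the top of a subtree.
The \emph{height} of that subtree is the largest number of comparators between one of its leaves and that wire.
The \emph{sides} of a fork are the subtrees of its two inputs.
\end{definition}

\begin{definition}[Weights and Capacities]
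A fork $v$ with sides of heights $h_1,h_2$ has \emph{weight} $\omega(v)=2^{d(v)+h_1+h_2}$.
The \emph{capacity} $\kappa(w)$ of a relay $w$ is the maximum of $\omega(u)\,2^{d(u)-d(w)}$ over the forks $u$ above $w$, or $0$ if there are none.
We put
\[
\Omega=\sum_{\text{forks }v}\omega(v)-\sum_{\text{relays }w}\kappa(w).
\]
\end{definition}

In a tree of height $D$ we have $d(u)+h_i\le D$ for both sides of every fork $u$, so
\begin{equation}\label{eq:cap}
\kappa(w)\le 2^{2D-d(w)} .
\end{equation}
Next, let $Y$ be a side of a fork $u$, with $j$ leaves and height $h$.
Apply Lemma~\ref{lem:kraft} to the paths that run from the leaves and spare wires of $Y$ along the tree to its top.
This gives
\begin{equation}\label{eq:spare}
\sum_{\text{relays }w\text{ in }Y}2^{d(u)-d(w)}\le 1-j/2^h .
\end{equation}

\subsection{The Second Largest Value}

Given a fork $v$, put the value $2$ on a leaf of one side, $1$ on a leaf of the other side, and $0$ on all other inputs.
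The two nonzero values first meet at $v$.
The path of the value $1$ from $v^-$ to output $n-1$ is the \emph{trail} of $v$.
It loses at any comparator above $v$ that it enters and wins at all others, so it depends only on $v$.
Let $\ell(v)$ be its number of wins.

We call $v$ and its trail \emph{direct} if the trail loses at no fork, and \emph{returning} otherwise.
A trail that loses at a relay enters it by the spare wire, because the value $2$ occupies the other input.

\begin{lemma}[The Weight Inequality]\label{lem:weight}
Let $n\le16$ and let the maximum tree have height $\lceil\log_2n\rceil$.
If $t(x)\le P$ for all $x$ with $|x|=2$, then $\Omega\le2^P$.
\end{lemma}

\begin{proof}
Put $\mu(v)=2^{P-\ell(v)}$ for each fork $v$.
Placing a $1$ on a deepest leaf of each side of $v$ gives an input $x$ with $t(x)=d(v)+h_1+h_2+\ell(v)$.
Hence $\mu(v)\ge\omega(v)$.

A direct trail starts at the minimum output of a fork and contains no other such wire.
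It loses only at relays, which it enters by their spare wires.
Lemma~\ref{lem:kraft} therefore applies to the direct trails and gives $\sum_{v\text{ direct}}\mu(v)\le2^P$.

Now let $v$ be returning, and let $u_v$ be the first fork at which its trail loses.
The value $2$ enters $u_v$ from the side containing $v$, so the trail enters from the other side.
The wire $v^-$ is not in the tree.
The last wire of the trail before $u_v$ that is not in the tree is thus the spare wire of a relay $w$ on that other side.
We say that $v$ \emph{uses} $w$.

Let $k(v)$ count the wins of the trail before $w$.
The trail then wins $d(w)-d(u_v)$ times on its way to $u_v$, and afterwards it is the trail of $u_v$.
Hence
\begin{equation}\label{eq:return}
\mu(v)=2^{-k(v)}\,\mu(u_v)\,2^{d(u_v)-d(w)} .
\end{equation}
Fix a relay $w$ that is used, and cut the trails of the forks using it at its spare wire.
These initial segments satisfy the hypotheses of Lemma~\ref{lem:kraft} for the same reasons as the direct trails, so
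\begin{equation}\label{eq:use}
\sum_{v\text{ uses }w}2^{-k(v)}\le1 .
\end{equation}
Among the forks $u_v$ with $v$ using $w$, choose one, $u$, that maximizes $\mu(u)2^{d(u)}$, and \emph{assign} $w$ to it.
By \eqref{eq:return} and \eqref{eq:use}, the sum of $\mu(v)$ over the forks using $w$ is at most $\mu(u)2^{d(u)-d(w)}$.

For each fork $u$, let $\psi(u)$ be the sum of $2^{d(u)-d(w)}$ over the relays assigned to it.
We claim that $\psi(u)\le1$.
If these relays all lie on one side of $u$, this follows from \eqref{eq:spare}.
Otherwise each side contains a returning fork and so has at least two leaves.
If both sides have height at most $2$, each contributes at most $1/2$ by \eqref{eq:spare}.
If a side has height $3$, then $d(u)=1$ and $n>8$, and \eqref{eq:spare} gives $\psi(u)\le2-n/8<1$.

Summing over all forks, we conclude that
\begin{equation}\label{eq:chain}
2^P\ \ge\sum_{v\text{ direct}}\mu(v)\ \ge\ \sum_u\mu(u)\bigl(1-\psi(u)\bigr)\ \ge\ \sum_u\omega(u)\bigl(1-\psi(u)\bigr)\ \ge\ \Omega .
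\end{equation}
\end{proof}

The capacities cannot be left out.
The 3-channel sorting network that compares channels $1,2$, then $1,3$, then $2,3$ has total weight $12>2^3$.

\begin{corollary}[The Case of Equality]\label{cor:equal}
Suppose in Lemma~\ref{lem:weight} that $\Omega=2^P$ and that there is at most one relay.
Then $\omega(v)=\mu(v)=2^{P-\ell(v)}$ for every fork, and the direct forks have total weight $2^P$.
Both inputs of every comparator at which a direct trail wins lie on direct trails.
\end{corollary}

\begin{proof}
Equality holds throughout \eqref{eq:chain}, and $\psi(u)\le1/2$ for all $u$.
This gives the first two claims.
The last is the case of equality in Lemma~\ref{lem:kraft}.
\end{proof}

\section{Bounding $s(11)$ and $s(12)$}\label{sec:bounds}

\subsection{Evaluating the Weights}

In a tree of height $\lceil\log_2 n\rceil$ the comparator of depth $1$ is a fork, since otherwise there would be fewer than $n$ leaves.
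We denote it by $r$.
For $n=11$ two trees will need special attention.

\begin{definition}[Critical Trees]
The \emph{critical tree of type I} has five cherries $p_1,\dots,p_5$ and one further leaf $z$.
Its other forks, written with their children, are
\[
q_1=(p_1,p_2),\quad q_2=(p_3,z),\quad q_3=(p_4,p_5),\quad r'=(q_1,q_2),\quad r=(r',q_3).
\]
It has no relay.
The \emph{critical tree of type II} has in addition one relay $w$, between $z$ and $q_2$.
\end{definition}

The weights of the critical trees are listed below.
In type II we have $\kappa(w)=16$, so both have $\Omega=256$.

\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & $p_1,p_2,p_3$ & $p_4,p_5$ & $q_1$ & $q_2$ & $q_3$ & $r',r$\\
\midrule
Type I & 16 & 8 & 32 & 16 & 16 & 64\\
Type II & 16 & 8 & 32 & 32 & 16 & 64\\
\bottomrule
\end{tabular}
\end{center}

\begin{lemma}[Weights of Small Trees]\label{lem:small}
Let the maximum tree have height $\lceil\log_2n\rceil$.
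For $n=5,7,9$ we have $\Omega>32$, $\Omega>64$ and $\Omega>128$, respectively.
For $n=11$ we have $\Omega>256$ unless the tree is critical.
\end{lemma}

\begin{proof}
We first consider subtrees of a tree of height $4$.
Let the \emph{value} of a subtree be the total weight of its forks, less a charge of $2^{8-d(w)}$ for each of its relays $w$.
By \eqref{eq:cap}, this is at most its contribution to $\Omega$.

A side of a fork of depth $2$ has height $h\le2$.
In it a cherry of depth $4$ weighs $16$, and a fork of depth $3$ weighs $8$, $16$ or $32$ according as two, one or none of its children are leaves.
A relay is charged $32$ at depth $3$ and $16$ at depth $4$.
This gives the following table.

\begin{center}
\begin{tabular}{lrrrrrrr}
\toprule
Leaves & 1 & 1 & 1 & 2 & 2 & 3 & 4\\
Height $h$ & 0 & 1 & 2 & 1 & 2 & 2 & 2\\
\midrule
Least value & $0$ & $-32$ & $-48$ & $8$ & $-16$ & $32$ & $64$\\
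Least value plus $16\cdot2^h$ & $16$ & $0$ & $16$ & $40$ & $48$ & $96$ & $128$\\
\bottomrule
\end{tabular}
\end{center}

A side of $r$ with at least five leaves has a fork of depth $2$ at its top.
One side of this fork has three or four leaves and height $2$.
If the other has height $h$, the fork weighs $16\cdot2^h$.
Adding an entry from each of the last two rows shows that
\begin{equation}\label{eq:half}
\text{a side of $r$ with $5,6,7,8$ leaves has value at least $64,104,160,192$.}
\end{equation}
With five leaves the value is at least $72$, with one exception: a complete subtree on four leaves joined to a leaf with one relay.

\emph{Five and seven channels.}
Here the tree has height $3$.
Increase all depths by one, so that it becomes a side as in \eqref{eq:half}.
This doubles the weights, and by \eqref{eq:cap} each charge is at least twice the original capacity.
So $\Omega$ is at least half the value.
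We get $\Omega\ge80$ for $n=7$, and $\Omega\ge36$ for $n=5$ apart from the exception.
The exception has weights $8,8,16,16$ and capacity $8$, so $\Omega=40$.

\emph{Nine channels.}
For both $n=9$ and $n=11$, let $A$ be the larger side of $r$, which has height $3$.
Let the other side $C$ have $j$ leaves, height $h$ and total weight $W$.
Then $\omega(r)=16\cdot2^h$.
Bounding the charges in $C$ by \eqref{eq:spare} gives
\begin{equation}\label{eq:root}
\Omega\ \ge\ \operatorname{value}(A)+W+\bigl(16\cdot2^h-128+128j/2^h\bigr).
\end{equation}
For $h=0,1,2,3$ the bracket equals $128j-112$, $64j-96$, $32j-64$ and $16j$.
For $n=9$ we have $1\le j\le4$, so the bracket is at least $32j-64$.
By \eqref{eq:half}, the cases $j=1,2,3,4$ give $\Omega\ge160$, $160$, $136$ and $128+W$.
In the last case $W>0$.

\emph{Eleven channels.}
Now $3\le j\le5$.
If $j=5$, then $h=3$ and \eqref{eq:half} gives $\Omega\ge104+64+128>256$.

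Suppose that $h=3$ and $j\le4$.
The top fork of $C$ lies above a leaf of depth $4$, so it weighs at least $16$.
The other $j-2$ forks of $C$ have depth at least $3$ and weigh at least $8$ each.
For $j=3$, \eqref{eq:root} gives $\Omega\ge192+24+48>256$.
For $j=4$ the two other forks cannot both weigh $8$, since they would then be cherries of depth $3$ and $h$ would be $2$.
Thus $W>32$ and $\Omega>160+32+64=256$.

Suppose that $h=2$ and $j=3$.
Then $A$ is complete and contributes $192$, and $\omega(r)=64$.
If $C$ has no relay, then $W=16$ and $\Omega=272$.
Otherwise $W=24$ and there is one relay, of depth $3$ and capacity $16$, so $\Omega=264$.

Finally, if $h=2$ and $j=4$, then $C$ is complete and $A$ has seven leaves and height $3$.
Such a tree is critical.
\end{proof}

\subsection{Excluding the Critical Trees}

The \emph{minimum tree} and the \emph{dual trails} of a network are the maximum tree and the trails of its dual.
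We keep writing $v^-$ and $v^+$ for the outputs in the original network.
A wire of the minimum tree is then an input or of the form $v^-$, and the dual trail of $v$ starts at $v^+$.

\begin{lemma}[No Two Critical Trees]\label{lem:critical}
Suppose that an 11-channel sorting network and its dual both satisfy $t(x)\le8$ for all $x$ with $|x|=2$.
Then the maximum tree and the minimum tree are not both critical.
\end{lemma}

\begin{proof}
Suppose that both are critical.
Corollary~\ref{cor:equal} then applies to both, with $P=8$.

\emph{Step 1: in a tree of type II exactly one fork is returning. It is a cherry, and its trail starts with the spare wire of $w$.}

The returning forks have total weight $272-256=16$, and all of them use $w$.
The factor $\mu(u)2^{d(u)-d(w)}$ in \eqref{eq:return} is $16$ for $u=q_2$ and $u=r'$, and is $8$ for $u=r$.
By \eqref{eq:use}, a total of $16$ requires $u_v\ne r$ for every returning $v$.
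So every returning fork lies below $r'$, where cherries weigh $16$ and the other forks weigh $32$.
There is therefore exactly one returning fork $v$, it is a cherry, and $k(v)=0$.
Its trail cannot lose before $w$ either, because there is no other relay.
This proves the claim.

\emph{Step 2: we may assume that the maximum tree has type I and the minimum tree has type II.}

If the maximum tree has type II, then by Step 1 its relay compares a leaf with the minimum output of a cherry.
In the minimum tree this comparator is a fork whose children are a leaf and a cherry, which occurs only in type I.
After passing to the dual if necessary, the maximum tree thus has type I.
From now on the names $p_i$, $q_i$, $z$ refer to this tree.

The comparator $q_2$ has inputs $z$ and $p_3^+$, so it is a relay of the minimum tree.
The minimum tree therefore has type II, with the same five cherries.
Its shape and Step 1 give two facts:
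\begin{itemize}
\item[(a)] The six wires $p_1^-,\dots,p_5^-,q_2^-$ are joined in pairs by three forks of the minimum tree.
\item[(b)] Every fork of the minimum tree other than $p_3$ has a direct dual trail.
\end{itemize}

\emph{Step 3: the trails of the maximum tree.}

The maximum tree has no relay, so its trails are direct and never lose.
Let the \emph{level} of a wire on a trail be the number of comparators that follow it on that trail.
By Corollary~\ref{cor:equal}, the wires of each positive level are compared with each other in pairs, and the trail of a fork $v$ starts at level $8-\log_2\omega(v)$.

The only wires of level $5$ are $p_4^-$ and $p_5^-$, so they enter a common comparator $f$.
The wires of level $4$ are
\[
p_1^-,\quad p_2^-,\quad p_3^-,\quad q_2^-,\quad q_3^-,\quad f^+ .
\]
By (a), the first four are joined in pairs by two forks $g_1,g_2$ of the minimum tree.
Hence $q_3^-$ and $f^+$ enter a common comparator $y$.
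The wires of level $3$ are then $y^+$, $g_1^+$, $g_2^+$ and $q_1^-$.
So some comparator $e$ compares $y^+$ with one of $g_1^+$, $g_2^+$, $q_1^-$.

\emph{Step 4: the contradiction.}

Each of $g_1^+$, $g_2^+$, $q_1^-$ lies on a direct dual trail.
For $g_1^+$ and $g_2^+$ this is immediate from (b).
The comparator $q_1$ has inputs $p_1^+$ and $p_2^+$, so it is not in the minimum tree.
The dual trail of $p_1$, which is direct by (b), therefore leaves it by $q_1^-$.

Neither input of $e$ is in the minimum tree, so in the dual network a direct trail wins at $e$.
By Corollary~\ref{cor:equal}, the other input $y^+$ also lies on a dual trail.
It therefore carries $0$ for some Boolean input with exactly two zeros.

But $p_4,p_5,q_3,f,y$ form the usual five-comparator sorting network on four inputs, and $y^+$ carries the second largest of these four.
It is $0$ only if at least three inputs are $0$.
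\end{proof}

\subsection{The Bounds}

\begin{theorem}[Two-Channel Steps]\label{thm:steps}
We have
\[
s(5)\ge s(3)+6,\quad s(7)\ge s(5)+7,\quad s(9)\ge s(7)+8,\quad s(11)\ge s(9)+9 .
\]
\end{theorem}

\begin{proof}
For $n=5,7,9,11$ let $P=\lceil\log_2n\rceil+\lceil\log_2(n-1)\rceil$, which is $5,6,7,8$ respectively.
Suppose that an $n$-channel sorting network has size at most $s(n-2)+P$.
By Corollary~\ref{cor:prune}, $t(x)\le P$ whenever $|x|=2$.

If the maximum tree has height $D$, the same corollary shows that the size is at least
\[
D+s(n-1)\ \ge\ D+\lceil\log_2(n-1)\rceil+s(n-2).
\]
So $D\le\lceil\log_2 n\rceil$, and equality holds because the tree has $n$ leaves.
Lemma~\ref{lem:weight} now gives $\Omega\le2^P$.

For $n=5,7,9$ this contradicts Lemma~\ref{lem:small}.
For $n=11$ it shows that the maximum tree is critical.
The same reasoning applies to the dual network, which contradicts Lemma~\ref{lem:critical}.
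\end{proof}

\begin{corollary}[Bounds for 11 and 12 Channels]
Without the use of any computer result, $s(11)\ge33$ and $s(12)\ge37$.
Given the theorem $s(9)=25$ of \cite{CCFS}, $s(11)\ge34$ and $s(12)\ge38$.
\end{corollary}

\begin{proof}
Corollary~\ref{cor:prune} gives $s(3)\ge3$ and $s(12)\ge s(11)+4$.
Theorem~\ref{thm:steps} then gives $s(11)\ge3+6+7+8+9=33$.
Starting from $s(9)=25$ instead, it gives $s(11)\ge34$.
\end{proof}

\section{Conclusion}

Passing a sorted sequence backwards through a network gave a short proof of a strengthened Huffman bound.
Passing only the second largest value backwards, in a network and in its dual, gave $s(11)\ge s(9)+9$.
Together with $s(9)=25$ and the networks in \cite{K}, this shows that $s(11)\in\{34,35\}$ and $s(12)\in\{38,39\}$.
For the last comparator we have no substitute for the computation in \cite{H}.

\subsection{Future Work}

Harder's theorem would follow from $s(11)\ge s(9)+10$.
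Counting only the comparators met by two extreme values in an arbitrary sorting network cannot prove this, as the following 11-channel network shows.

Sort blocks of $4$, $4$ and $3$ inputs with the small networks used above.
Then sort the three block maxima, and likewise the three block minima.
With one comparator each, find the larger second-largest value $\alpha$ and the smaller second-smallest value $\beta$ of the two blocks of four.
Compare the median of the third block with $\alpha$, and compare the loser with $\beta$.
Compare the winner of the former comparison with the middle block maximum, and the loser of the latter with the middle block minimum.
The two largest and two smallest values are now in place, and any sorting network on the other seven wires completes the construction.

The two largest values meet at most $4+2+3=9$ comparators if they start in one block, and at most $4+3+1=8$ otherwise.
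The same holds for the two smallest values, and the largest and smallest together meet at most $8$.
A full proof along these lines would therefore have to follow more than two values, or make further use of the network's small size.

\end{document}
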